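\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:\/}}{\hfill$\blacksquare$\vspace{.1in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{{\cal A}}
\newcommand{\uq}{\underline{q}}
\allowdisplaybreaks

\title{{\bf Strategy-proof and Approximately Stable Job Matching without Gross Substitutes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how stable a strategy-proof job-matching mechanism can be when firm utilities violate gross substitutes. An outcome is $\alpha$-stable if no coalition can produce more than $\alpha$ times what it receives. With submodular firms, the VCG mechanism need not be $\alpha$-stable for any finite $\alpha$. We show that a small random perturbation of VCG is strategy-proof in expectation, is ex post individually rational, and keeps a $1-\delta$ share of the maximum surplus. With high probability its realized outcome is $O(\delta^{-1}\log n)$-stable, where $n$ is the number of workers. The logarithm cannot be avoided. For expected payoffs we find the exact asymptotic answer: when firms need at most $k$ workers, the best attainable factor is $(1+o(1))\ln k$, and it is compatible with strong individual rationality. These results hold for any number of firms and for multidimensional worker types. A polylogarithmic factor remains attainable under weak substitutes.
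\end{abstract}

\newpage

\section{Introduction}

In the labor market of \cite{KC82}, firms hire teams, workers hold one job each, and salaries are flexible. Suppose the designer knows what every team is worth to every firm, but must ask each worker how much she dislikes each job. The designer would like truthful answers, a large surplus, and an outcome that no group wants to overturn.

Under gross substitutes, all three are available \citep{HM05}. Without gross substitutes, no mechanism is both strategy-proof and stable \citep{BIK25}. \cite{BM26} respond by weakening stability to participation constraints. They prove that the VCG mechanism is individually rational for firms exactly under a condition they call weak substitutes. They also prove that no firm wants to dismiss any of its workers exactly under submodularity. These results leave open how much stability can be retained outside gross substitutes.

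We measure stability by the multiplicative core. An outcome is $\alpha$-stable if no coalition can generate more than $\alpha$ times its current payoff. By this measure, exact efficiency can leave no stability at all.

\begin{example}\label{ex:vcg}
{\rm A firm values workers $w_1,w_2,w_3$ at $1,1,2$, additively up to a ceiling of $2$. This utility is submodular. The disutilities are $0,0,1$. Efficiency requires hiring $w_1$ and $w_2$. Either of them would still be hired after reporting any disutility below $1$, so a strategy-proof, efficient and individually rational mechanism must pay each at least $1$. Nothing remains for the firm and $w_3$, who could share a surplus of $1$ on their own. Hence the outcome is not $\alpha$-stable for any finite $\alpha$.}\hfill$\square$
\end{example}

We show that randomization repairs this failure, and we determine the extent of the repair. Workers are risk neutral, and strategy-proofness refers to expected payoffs. The results cover fractionally subadditive (XOS) utilities, a class that contains the submodular ones.

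Our main result, Theorem~\ref{th:main}, is that giving up a share $\delta$ of the surplus buys $O(\delta^{-1}\log n)$-stability. The guarantee applies to the {\sl realized} outcome, against all coalitions at once, with high probability. Every firm finances its own payroll, and no agent ever has a negative payoff. The mechanism changes VCG in two ways. Workers receive random weights close to one, which secures each of them a share of the surplus she creates. Firms rank their workers and leave those of lower rank idle slightly more often, so that competition for rank secures a profit for the firm. An idle worker is paid a retainer.

Theorem~\ref{th:lower} shows that a factor of $(1-o(1))\ln n$ is unavoidable, even with one submodular firm. It also shows that the dependence on $\delta$ in Theorem~\ref{th:main} is right up to a factor of order $\log(1/\delta)$. With complete information a factor of $2$ is always attainable, so the logarithm is a cost of private information.

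Theorem~\ref{th:sharp} matches the lower bound, including its constant, when stability is evaluated at expected payoffs. The factor is $(1+o(1))\ln k$, where $k$ bounds the number of workers a firm needs. It does not depend on the size of the market. This second mechanism uses no retainers, and under submodularity no firm ever wants to dismiss a worker. A variant attains $O(\log^2k/\log\log k)$ under weak substitutes. For comparison, limiting each firm to one worker and running VCG in the resulting assignment market \citep{Le83} guarantees only the factor $k$.

The closest earlier work concerns the revenue of a single seller. \cite{MV08} give a logarithmic revenue guarantee for combinatorial auctions. \cite{GKP15} propose the lowest core revenue as a benchmark and solve a special advertising problem. \cite{MT19} obtain $O(\log n)$ against this benchmark for binary one-dimensional types. On the other side of the market, \cite{HR08} and \cite{Ez26} give logarithmic guarantees for the total utility of the agents. Each of these guarantees concerns one aggregate. Stability requires a guarantee for every firm together with every team it might recruit, and our workers have multidimensional types. Within matching theory, \cite{KI18,KI20} study approximate stability without transferable utility. \cite{Qin26} uses the same core notion as we do, with additive firms and complete information.

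Several of our tools are borrowed. Competition for rank comes from position auctions \citep{EOS07,Va07}. Replacing a payment by a random variable with the same mean, after perturbing the input, follows \cite{BKS15} and \cite{WS15}. Theorem~\ref{th:sharp} uses the fractional VCG method of \cite{LS11}, rounding in the manner of \cite{Fe09}, and supply limits in the spirit of \cite{RTY12}. The lower bound applies the rent calculation of \cite{My81} to a variant of the equal-revenue distribution, as is customary in the revenue literature above.

Section~\ref{se:model} sets out the model, and Section~\ref{se:impl} constructs the perturbed VCG mechanism. The three theorems are in Section~\ref{se:stab}. Section~\ref{se:disc} discusses their limits and an application to auctions.

\section{The model}\label{se:model}

There is a finite set $F$ of firms and a set $W$ of $n$ workers. Firm $f$ has a publicly known, weakly increasing utility $u_f:2^W\to\Re_+$ with $u_f(\emptyset)=0$. Worker $w$ privately knows her disutilities $c_w=(c_{wf})_{f\in F}\in\Re_+^F$. The {\bf surplus} of firm $f$ with team $S$ is
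\[
v_f(S):=u_f(S)-\sum_{w\in S}c_{wf}.
\]
Let $V^*$ be the largest total surplus of a matching. For a vector $x$ indexed by workers, write $x(S)=\sum_{w\in S}x_w$. For a set function $u$ and $w\in S$, write $\partial_wu(S)=u(S)-u(S\setminus w)$.

An outcome specifies who works for each firm and what each firm pays to workers. A worker's payoff $\pi_w$ is her pay less the disutility of the work she does. A firm's payoff $\pi_f$ is its utility less its payroll. There are no subsidies and no transfers between firms. A payment to a worker who does no work is a {\bf retainer}.

A payoff vector $\pi$ is {\bf $\alpha$-stable} if it is nonnegative and
\begin{equation}\label{eq:stable}
\alpha\big[\pi_f+\pi(S)\big]\ \ge\ v_f(S)\qquad\forall f\in F,\ \forall S\subseteq W.
\end{equation}
Adding these inequalities gives the same guarantee for coalitions with several firms. The case $\alpha=1$ is the core.

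A {\bf mechanism} maps reported disutilities to a lottery over outcomes. It is
\begin{itemize}\setlength{\itemsep}{0pt}
\item {\bf strategy-proof} if truth-telling maximizes each worker's expected payoff, whatever the others report;
\item {\bf $(1-\delta)$-efficient} if expected total surplus is at least $(1-\delta)V^*$ at every profile;
\item {\bf ex post individually rational (IR)} if all realized payoffs are nonnegative;
\item {\bf strongly individually rational (SIR)} if, in addition, no firm ever gains by dismissing some of its workers and saving their salaries;
\item {\bf ex ante $\alpha$-stable} if the vector of expected payoffs is $\alpha$-stable at every profile.
\end{itemize}

We use three classes of utilities. A utility $u_f$ is {\bf submodular} if $\partial_wu_f(S)$ is weakly decreasing in $S$. It is {\bf XOS} if
\[
u_f(S)=\max_{a\in\calA_f}a(S)\qquad\forall S\subseteq W
\]
for some finite set $\calA_f\subset\Re_+^W$. One may think of $a\in\calA_f$ as a project in which worker $w$ produces $a_w$. Finally, $u_f$ satisfies {\bf weak substitutes} if $\sum_{w\in S}\partial_wu_f(S)\le u_f(S)$ for all $S$.

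Submodular utilities are XOS \citep{LLN06}. XOS utilities satisfy weak substitutes because
\begin{equation}\label{eq:support}
a\in\calA_f,\ \ a(S)=u_f(S)\quad\Longrightarrow\quad\partial_wu_f(S)\le a_w\qquad\forall w\in S.
\end{equation}

\section{Nearly Efficient and Strategy-proof Implementation}\label{se:impl}

Throughout this section, firm utilities are XOS. Fix $\delta\in(0,\frac12]$ and $\zeta\in(0,1)$, and set
\[
L:=1+\ln(n/\zeta),\qquad h:=\frac{\delta}{2L}\le\frac14 .
\]
Define $q_1=1$ and $q_j=q_{j-1}\frac{j-1}{j-1+h}$ for $2\le j\le n$. This sequence is strictly decreasing. Since $\sum_{i\le n}1/i\le L$, it satisfies
\begin{equation}\label{eq:q}
(j-1)(q_{j-1}-q_j)=hq_j\quad(j\ge2),\qquad q_j\ge\uq:=e^{-\delta/2}>\tfrac12 .
\end{equation}

A {\bf plan} gives each firm $f$ a project $a^f\in\calA_f$ and an ordered, possibly empty, roster $W_f$ of workers. Rosters are disjoint. The worker of rank $j$ on a roster will work with probability $q_j$. If $w$ has rank $j$ at firm $f$, her {\bf credit} is
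\[
b_w:=q_j\,(a^f_w-c_{wf}).
\]
Workers on no roster have zero credit. For weights $\theta\in\Re_+^W$, let $\Phi(\theta)$ be the maximum of $\sum_w\theta_wb_w$ over all plans.

Suppose all weights are positive. Then an optimal plan has two properties. First, credits are nonnegative. Otherwise, delete the last worker with negative credit on some roster and promote those behind her. Second, $\theta_w(a^f_w-c_{wf})$ is weakly decreasing along each roster, because $q_j$ is strictly decreasing.

Holding the other weights fixed, define
\[
G_w(t):=\Phi(t,\theta_{-w})-\Phi(0,\theta_{-w}).
\]
This function is convex and piecewise linear, with $G_w(0)=0$. For $t>0$, the credit of $w$ in a plan that is optimal at $(t,\theta_{-w})$ is a subgradient at $t$. In particular, $G_w$ is weakly increasing. Therefore, if $\theta_w\ge1$, any optimal plan at $\theta$ satisfies
\begin{equation}\label{eq:order}
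0\le G_w(1)\le D_w\le b_w,\qquad\text{where }D_w:=G_w(\theta_w)/\theta_w .
\end{equation}
Here $D_w$ is the payoff that a weighted VCG mechanism would give to $w$. Her {\bf tax} $\tau_w:=b_w-D_w\ge0$ satisfies
\begin{equation}\label{eq:tax}
\theta_w\tau_w=\Phi(0,\theta_{-w})-\sum_{w'\ne w}\theta_{w'}b_{w'} .
\end{equation}
Thus, $\theta_w\tau_w$ is the largest gain in the weighted credits of the {\sl other} workers that a change of plan can achieve.

\subsection{The Perturbed VCG Mechanism}

The mechanism takes the following steps, using the reported disutilities.

\begin{enumerate}
\item Draw independent weights with $\Pr(\theta_w>t)=t^{-1/h}$ for $t\ge1$. Select a plan attaining $\Phi(\theta)$, breaking ties in a fixed order.
\item Assign to each worker the share
\[
s_w:=\frac{hb_w+G_w(1)}{1+h}.
\]
\item Draw $U$ uniformly from $[0,1]$. A worker of even rank $j$ is idle if $U<1-q_j$. A worker of odd rank $j$ is idle if $U>q_j$. The remaining members of $W_f$ form the set $T_f$, and they work for $f$.
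\item Let $\rho_f:=\sum_{w\in T_f}(a^f_w-c_{wf})\big/b(W_f)$, with $\rho_f:=1$ if $b(W_f)=0$. Firm $f$ pays $\rho_fs_w$ to each $w\in W_f$, and pays an additional $c_{wf}$ if she works.
\end{enumerate}

A worker of rank $j$ works with probability $q_j$. Hence $\rho_f$ has mean one given $\theta$. By (\ref{eq:order}), workers on no roster have $s_w=0$. Let $\Theta:=\max_w\theta_w$.

\begin{lemma}\label{lm:basic}
The perturbed VCG mechanism is strategy-proof and $(1-\delta)$-efficient. In every realization, for all $w$ and $f$,
\begin{equation}\label{eq:payoffs}
\pi_w\ge\frac{h\,b_w}{2\Theta(1+h)},\qquad\pi_f\ge\frac{\tau(W_f)}{2\Theta(1+h)} .
\end{equation}
In particular, it is ex post IR.
\end{lemma}

\begin{proof}
{\sc Incentives.} Fix any reports and fix $\theta_{-w}$. Put $\gamma=1/h$. Since $G_w'(\theta_w)=b_w$ almost surely, integration by parts gives
\begin{align*}
\E_{\theta_w}[D_w]&=\int_1^\infty G_w(t)\,\gamma t^{-\gamma-2}\,dt\\
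&=\frac{\gamma}{\gamma+1}G_w(1)+\frac1{\gamma+1}\int_1^\infty G_w'(t)\,\gamma t^{-\gamma-1}\,dt\ =\ \E_{\theta_w}[s_w].
\end{align*}
Let $b_w^{\rm true}$ be the credit of $w$ in the selected plan, evaluated at her true type. Given $\theta$, her expected payoff is $s_w+b_w^{\rm true}-b_w$. After averaging over $\theta_w$, we may replace $s_w$ by $D_w$. By (\ref{eq:tax}), her expected payoff is then
\[
\E_{\theta_w}\Big[\frac1{\theta_w}\Big(\theta_wb_w^{\rm true}+\sum_{w'\ne w}\theta_{w'}b_{w'}-\Phi(0,\theta_{-w})\Big)\Big].
\]
The term $\Phi(0,\theta_{-w})$ does not depend on her report. Truth-telling maximizes the rest for every $\theta_w$.

\medskip\noindent
{\sc Efficiency.} Take an efficient matching, give each firm a project attaining the utility of its team, and keep the workers with $a^f_w\ge c_{wf}$. This plan shows that $\Phi(\theta)\ge\uq V^*$. Given $\theta$, expected surplus is at least $b(W)\ge\Phi(\theta)/\Theta$. The variables $\ln\theta_w$ are exponential with mean $h$, so $\E\ln\Theta=h\sum_{i\le n}1/i\le\delta/2$. By Jensen's inequality, expected surplus is at least $e^{-\delta}V^*\ge(1-\delta)V^*$.

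\medskip\noindent
{\sc Payoffs.} If $U\le\frac12$, all odd ranks work. If $U>\frac12$, rank one and all even ranks work. The numbers $\theta_w(a^f_w-c_{wf})$ are nonnegative and weakly decreasing along the roster. So, in either case, $T_f$ accounts for at least half of their sum, and that sum is at least $b(W_f)$. It follows that $\rho_f\ge1/(2\Theta)$.

A worker on the roster of $f$ receives $\pi_w=\rho_fs_w$, which gives the first inequality. As $u_f(T_f)\ge a^f(T_f)$, the firm receives
\[
\pi_f\ge\rho_f\sum_{w\in W_f}(b_w-s_w)=\frac{\rho_f}{1+h}\sum_{w\in W_f}\big(b_w-G_w(1)\big)\ge\frac{\rho_f\,\tau(W_f)}{1+h},
\]
where the last step uses (\ref{eq:order}).
\end{proof}

The next lemma bounds the surplus of any coalition by the credits of its workers and the taxes collected by its own firm.

\begin{lemma}\label{lm:block}
For all weights $\theta_w\ge1$, every optimal plan satisfies
\[
\uq\,v_f(S)\le b(S)+\frac{1+h}{h}\,\Theta\,\tau(W_f)\qquad\forall f\in F,\ \forall S\subseteq W.
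\]
\end{lemma}

\begin{proof}
Let $w_1,w_2,\ldots$ be the roster of $f$, and write
\[
e_j=\theta_{w_j}(a^f_{w_j}-c_{w_jf}),\qquad Z=\sum_{j\ge2}q_je_j,\qquad Q=\sum_j\theta_{w_j}\tau_{w_j}.
\]
Deleting $w_i$ promotes everyone behind her. By (\ref{eq:tax}), $\theta_{w_i}\tau_{w_i}\ge\sum_{j>i}(q_{j-1}-q_j)e_j$. Summing over $i$ and using (\ref{eq:q}),
\begin{equation}\label{eq:promo}
Q\ge\sum_{j\ge2}(j-1)(q_{j-1}-q_j)e_j=hZ .
\end{equation}

Now choose $a\in\calA_f$ with $a(S)=u_f(S)$. Let $S'=\{w\in S:\uq(a_w-c_{wf})>b_w\}$ and
\[
\Delta:=\sum_{w\in S'}\big[\uq(a_w-c_{wf})-b_w\big]\ \ge\ \uq\,v_f(S)-b(S).
\]
Change the plan by giving $f$ the project $a$ and the roster $S'$, in any order, and by deleting the members of $S'$ from other rosters. The weighted credits of $S'$ rise by at least $\Delta$, because all weights are at least one. Workers who remain at other firms can only move up. The only losers are the members of $W_f\setminus S'$, and those other than $w_1$ lose at most $Z$ in total.

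If $W_f$ is empty or $w_1\in S'$, optimality of the original plan gives $\Delta\le Z$. Otherwise, the workers other than $w_1$ gain at least $\Delta-Z$, so (\ref{eq:tax}) gives $\Delta-Z\le\theta_{w_1}\tau_{w_1}$. In both cases $\Delta\le Z+Q$. The lemma follows from (\ref{eq:promo}) and $Q\le\Theta\,\tau(W_f)$.
\end{proof}

\section{Stability Guarantees}\label{se:stab}

We begin with realized outcomes.

\begin{theorem}\label{th:main}
Suppose each $u_f$ is XOS, and let $\delta\in(0,\frac12]$ and $\zeta\in(0,1)$. The perturbed VCG mechanism is strategy-proof, ex post IR and $(1-\delta)$-efficient. At every type profile, with probability at least $1-\zeta$, the realized payoffs are $\alpha$-stable with
\[
\alpha=\frac{14}{\delta}\Big(1+\ln\frac n\zeta\Big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:basic}, only stability remains to be proved. Substitute (\ref{eq:payoffs}) in Lemma~\ref{lm:block}. In every realization, and for all $f$ and $S$,
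\[
v_f(S)\le\frac{2\Theta^2(1+h)^2}{\uq\,h}\big[\pi_f+\pi(S)\big].
\]
We have $\Pr(\Theta>e^{\delta/2})\le ne^{-L}\le\zeta$. Outside this event, the coefficient is at most
\[
4e^{3\delta/2}(1+h)^2\,\frac L\delta\le4e^{3/4}\cdot\frac{25}{16}\cdot\frac L\delta<\frac{14L}\delta .
\]
\end{proof}

Next, we show that no mechanism can do much better. An ex post IR mechanism whose realized payoffs are $\alpha$-stable with probability at least $\frac12$ is ex ante $2\alpha$-stable. So it is enough to bound ex ante stability. Define
\[
\sigma(\delta):=\inf_{x>0}\Big[\frac{x}{e^x-1}+\delta x\Big].
\]
Letting $x\to0$ shows that $\sigma(\delta)\le1$. Taking $x=\ln(1+1/\delta)$ shows that $\sigma(\delta)\le2\delta\ln(1+1/\delta)$.

\begin{theorem}\label{th:lower}
Fix $\delta\in(0,1]$. There are markets with one submodular firm and $n$ workers in which every strategy-proof, $(1-\delta)$-efficient and ex ante $\alpha$-stable mechanism has
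\[
\alpha\ge(1-o(1))\,\frac{\ln n}{\sigma(\delta)}\qquad\text{as }n\to\infty .
\]
In particular, $\alpha\ge(1-o(1))\ln n$ even without an efficiency requirement. The bound holds whether or not retainers are allowed.
\end{theorem}

\begin{proof}
{\sc The market.} Let $g=\lceil\ln^2n\rceil$, $\ell=\lfloor n/g\rfloor$ and $H=\lfloor\ell/g^3\rfloor$, so that $\ln H\sim\ln n$. Form $g$ disjoint teams of $\ell$ workers. Any remaining workers have no value and no disutility, and are ignored below except that their expected payoffs are nonnegative. Let $\chi(S)$ count the pairs in $S$ whose members belong to different teams. With $M=2Hn$, set
\[
u_f(S)=M|S|-2H\chi(S).
\]
Marginal utilities are positive and weakly decreasing, so $u_f$ is increasing and submodular.

Worker $w$ has disutility $M-t_w$, where $t_w\in\{1,\ldots,H\}$. If $S$ lies within a team, then $v_f(S)=t(S)$. If $S$ meets two or more teams, then $\chi(S)\ge|S|/2$ and hence $v_f(S)\le0$.

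Fix $x>0$ and let $\varepsilon=x/\ln H$, which is less than one for large $n$. Draw the $t_w$ independently with $\Pr(t_w\ge j)=j^{\varepsilon-1}$ for $1\le j\le H$. Their mean is
\[
\bar t=\sum_{j=1}^Hj^{\varepsilon-1}\ge\frac{e^x-1}{\varepsilon}.
\]
Let $\bar V$, $\bar\pi_W$ and $\bar\pi_f$ be the expected total surplus, the expected total payoff of workers, and the expected payoff of the firm. Then $\bar V=\bar\pi_W+\bar\pi_f$.

\medskip\noindent
{\sc Information rents.} Given $t_w=j$, let $y_w(j)$ be the probability that $w$ works and $U_w(j)$ her expected payoff. Incentive compatibility gives $U_w(j+1)\ge U_w(j)+y_w(j)$, and $U_w(1)\ge0$. Therefore
\[
\E U_w(t_w)\ge\sum_{j<H}y_w(j)\Pr(t_w>j).
\]
For $j<H$,
\[
\Pr(t_w=j)=\big[(1+1/j)^{1-\varepsilon}-1\big]\Pr(t_w>j)\le\frac{1-\varepsilon}{j}\Pr(t_w>j).
\]
Thus, $(1-\varepsilon)\bar\pi_W$ is at least the expected sum of $t_w$ over those who work and have $t_w<H$. Let $J$ be the largest number of workers with $t_w=H$ in any one team. The surplus of any set $S$ is at most $HJ+\sum_{w\in S:\,t_w<H}t_w$. Hence $\bar V\le(1-\varepsilon)\bar\pi_W+H\,\E J$, that is,
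\begin{equation}\label{eq:rent}
(1-\varepsilon)\bar\pi_f+\varepsilon\bar V\le H\,\E J .
\end{equation}

\noindent
{\sc The best team.} Consider $g$ sums, each of $\ell$ independent variables in $[0,H]$ with mean $\nu\ge1$. Each sum has variance at most $\ell H\nu$. So their expected maximum is at most
\[
\ell\nu+\sqrt{g\ell H\nu}\le(1+1/g)\,\ell\nu .
\]
Apply this to $t_w$, and to $H\cdot{\bf1}\{t_w=H\}$, whose mean is $e^x$. We obtain
\[
\bar\pi_W\le\bar V\le\E V^*\le2\ell\bar t,\qquad H\,\E J\le(1+1/g)\,\ell e^x .
\]

Averaging (\ref{eq:stable}) over profiles and over the $g$ teams gives $\bar\pi_f+\bar\pi_W/g\ge\ell\bar t/\alpha$. Efficiency gives $\bar V\ge(1-\delta)\ell\bar t$. Substituting in (\ref{eq:rent}) and dividing by $\ell\bar t$,
\[
(1-\varepsilon)\Big(\frac1\alpha-\frac2g\Big)+\varepsilon(1-\delta)\le\Big(1+\frac1g\Big)\frac{\varepsilon e^x}{e^x-1}.
\]
Multiply by $\ln H$ and let $n\to\infty$. Since $(\ln H)/g\to0$,
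\[
\limsup_{n\to\infty}\frac{\ln n}{\alpha}\le\frac{x}{e^x-1}+\delta x .
\]
This holds for every $x>0$, which proves the theorem.
\end{proof}

The proof uses incentive constraints only on average over the other workers' types. It therefore also applies to mechanisms that are merely Bayesian incentive compatible under the priors used in the proof.

\medskip
We now attain the lower bound exactly. Say that firms {\bf need at most $k$ workers} if, for all $f$ and $S$, some $T\subseteq S$ with $|T|\le k$ has $u_f(T)=u_f(S)$. This always holds with $k=n$. For nonnegative payoffs, it is then enough to check (\ref{eq:stable}) for $|S|\le k$.

\begin{theorem}\label{th:sharp}
Suppose firms need at most $k$ workers, where $k\ge3$.
\begin{enumerate}
\item[(i)] If each $u_f$ is XOS, there is a strategy-proof and ex post IR mechanism without retainers that is ex ante $\alpha$-stable with
\[
\alpha=\ln k+O\big((\ln k)^{3/4}\big).
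\]
If each $u_f$ is submodular, this mechanism is SIR.
\item[(ii)] If each $u_f$ satisfies weak substitutes, there is a strategy-proof mechanism without retainers that is ex ante $O(\log^2k/\log\log k)$-stable.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:lower} with $n=k$, the leading term in (i) is optimal for both submodular and XOS utilities.

In the mechanism, each firm first reserves small fractions of workers' time. It then chooses a lottery over teams subject to a random cap on expected headcount. We need two lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{lm:ws}
Suppose $u$ satisfies weak substitutes. Then $u(S)\le\sum_{w\in S}u(\{w\})$. Moreover, if $T$ contains each member of $S$ independently with probability $t$, then $\E u(T)\ge t\,u(S)$.
\end{lemma}

Let $\eta=\min\{\frac14,(\ln k)^{-1/4}\}$ and $K=\eta^3$. Consider one firm, and drop its index. Given reservations $X\in[0,K]^W$ and a cap $\kappa\ge0$, its {\bf local program} is
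\begin{align*}
\Psi(\kappa):=\max_{z\ge0}\ &\sum_Sz_Sv(S)\\
\text{s.t. }\ &\sum_Sz_S\le1,\qquad\sum_S|S|z_S\le\kappa,\qquad\sum_{S\ni w}z_S\le X_w\quad\forall w,
\end{align*}
where $S$ ranges over sets with $1\le|S|\le k$. The dual minimizes $y+\kappa r+\sum_wX_wp_w$ over nonnegative $(y,r,p)$ such that
\begin{equation}\label{eq:dual}
y+|S|\,r+p(S)\ge v(S)\qquad\forall S .
\end{equation}
Let $\Psi_{-w}$ be the value when $X_w$ is replaced by zero. For an optimal $z$ at $\kappa$, define
\[
d_w(\kappa):=\Psi(\kappa)-\Psi_{-w}(\kappa),\qquad R(\kappa):=\Psi(\kappa)-\sum_wd_w(\kappa),\qquad m_w:=\sum_{S\ni w}z_S\,\partial_wv(S).
\]
Thus, $R(\kappa)$ is the firm's VCG profit in the local program.

The caps are $\kappa_{-1}=\eta/2$ and $\kappa_i=\eta(1+\eta)^i$ for $0\le i\le N$, where $N$ is the first index with $\kappa_N>k$. Their weights are
\[
\omega_{-1}=\frac{3\eta}{1-3\eta},\qquad\omega_i=\frac{\eta}{1-3\eta}\quad(0\le i<N),\qquad\omega_N=\frac1K .
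\]
Since $N\le1+\ln(k/\eta)/\ln(1+\eta)$, the total weight is
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_i\omega_i=\frac{\eta(N+3)}{1-3\eta}+\frac1{\eta^3}\le\ln k+O\big((\ln k)^{3/4}\big).
\end{equation}

\begin{lemma}\label{lm:profit}
Suppose the firm's utility satisfies weak substitutes, and let $X\in[0,K]^W$.\vspace{-2mm}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] For every $\kappa$, we have $0\le d_w(\kappa)\le m_w$ and $R(\kappa)\ge0$.
\item[(ii)] Every optimal dual solution at $\kappa_N$ has $r=0$ and $y\le\sum_i\omega_iR(\kappa_i)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{th:sharp}:}
{\sc Reservations.} Choose $X_{wf}\ge0$ with $\sum_fX_{wf}\le K$ for every $w$. At the same time, choose for each $f$ and $i$ a feasible solution $z^i_f$ of the local program with reservations $X_f$ and cap $\kappa_i$. Make these choices to maximize
\[
\sum_f\sum_i\omega_i\sum_Sz^i_{fS}\,v_f(S).
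\]
This is a linear program whose feasible set does not depend on the reports. Let $\Omega$ be its value, let $\Omega_{-w}$ be its value when $w$ cannot be reserved, and put $\Gamma_w=\Omega-\Omega_{-w}\ge0$. Fix an optimal solution. Each $z^i_f$ is optimal in its local program, and all local quantities below are evaluated at $X_f$.

The dual of the whole program minimizes
\[
K\sum_wP_w+\sum_f\sum_i\omega_i(y^i_f+\kappa_ir^i_f)
\]
over nonnegative variables. Each $(y^i_f,r^i_f,p^i_f)$ must satisfy (\ref{eq:dual}), and $\sum_i\omega_ip^i_{wf}\le P_w$ for all $w$ and $f$. At an optimal dual solution,
\[
\Omega=\sum_{f,i}\omega_i\Psi_f(\kappa_i)\le\sum_{f,i}\omega_i\Big(y^i_f+\kappa_ir^i_f+\sum_wX_{wf}p^i_{wf}\Big)\le\Omega .
\]
So each $(y^i_f,r^i_f,p^i_f)$ is optimal in its local dual. The same dual solution is feasible when $w$ cannot be reserved, and its objective then falls by $KP_w$. Hence
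\[
\Gamma_w\ge KP_w\ge K\omega_Np^N_{wf}=p^N_{wf}\qquad\forall f .
\]
By (\ref{eq:dual}) and Lemma~\ref{lm:profit}(ii),
\begin{equation}\label{eq:cover}
v_f(S)\le\sum_i\omega_iR_f(\kappa_i)+\Gamma(S)\qquad\forall f,\ \forall S\text{ with }|S|\le k .
\end{equation}

\noindent
{\sc Hiring.} Independently across firms, firm $f$ invites the set $S$ with probability $\bar z_{fS}=\sum_i\omega_iz^i_{fS}/\Lambda$. It invites no one with the remaining probability. Let $\bar x_{wf}=\sum_{S\ni w}\bar z_{fS}$, so that $\sum_f\bar x_{wf}\le K$. We resolve conflicts so that, for a constant $\rho$, the set $T\subseteq S$ hired by $f$ satisfies
\begin{equation}\label{eq:round}
\Pr(w\in T\mid S)=\rho\quad\forall w\in S,\qquad\E[u_f(T)\mid S]\ge\rho\,u_f(S).
\end{equation}

For part (i), take $\rho=1-K$. A worker invited by several firms is not hired. A worker invited only by $f$ is hired with probability $\rho/\prod_{f'\ne f}(1-\bar x_{wf'})$, which is at most one. This gives the first half of (\ref{eq:round}). The second half follows from $u_f(T)\ge a(T)$, where $a\in\calA_f$ attains $u_f(S)$.

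For part (ii), let $C$ be the least integer with $C!\ge2k$, so $C=O(\log k/\log\log k)$. Call the invitation of $S$ by $f$ {\sl clear} if no member of $S$ has $C$ or more other invitations. Given $S$, it fails to be clear with probability at most $kK^C/C!\le\frac12$. Confirm a clear invitation with probability $1/(2\Pr(\text{clear}\mid S))$, and cancel all other invitations. Given $S$, the invitation is now confirmed with probability exactly $\frac12$, and no worker has more than $C$ confirmed invitations. Independently across workers, each worker accepts at most one of hers, taking each with probability $1/C$. By Lemma~\ref{lm:ws}, (\ref{eq:round}) holds with $\rho=1/(2C)$.

\medskip\noindent
{\sc Salaries.} Removing $w$ while leaving all other reservations unchanged shows that $\Gamma_w\le\sum_f\sum_i\omega_id_{wf}(\kappa_i)$. So we can write $\Gamma_w=\sum_f\Gamma_{wf}$ with
\[
0\le\Gamma_{wf}\le\sum_i\omega_id_{wf}(\kappa_i)\le M_{wf}:=\Lambda\sum_{S\ni w}\bar z_{fS}\,\partial_wv_f(S),
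\]
where the last inequality is Lemma~\ref{lm:profit}(i). If $f$ invites $S$ and hires $w$, it pays her
\[
c_{wf}+\frac{\Gamma_{wf}}{M_{wf}}\,\partial_wv_f(S),
\]
with $0/0$ read as $0$. If $\bar z_{fS}>0$, then $\partial_wv_f(S)\ge0$, since otherwise deleting $w$ from $S$ would improve the solution. Therefore the salary lies between $c_{wf}$ and $\partial_wu_f(S)$.

It follows that workers' realized payoffs are nonnegative. Under XOS, (\ref{eq:support}) bounds the payroll by $a(T)\le u_f(T)$, so the mechanism is ex post IR. Under submodularity, dismissing $T'\subseteq T$ loses utility
\[
u_f(T)-u_f(T\setminus T')\ge\sum_{w\in T'}\partial_wu_f(S),
\]
which is at least the salaries saved. So the mechanism is SIR.

\medskip\noindent
{\sc Incentives and stability.} Worker $w$ works for $f$ with probability $\rho\bar x_{wf}$, and the coefficient of $c_{wf}$ in the objective is $-\Lambda\bar x_{wf}$. Her expected pay exceeds her expected reported disutility by $\rho\Gamma_w/\Lambda$. Hence, whatever she reports, her expected payoff is $\rho/\Lambda$ times the following difference: the objective at the selected solution, evaluated at her true type, less $\Omega_{-w}$. Truth-telling maximizes this difference.

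Under truth-telling, $\E\pi_w=\rho\Gamma_w/\Lambda$. By (\ref{eq:round}),
\[
\E\pi_f\ge\frac\rho\Lambda\Big[\sum_i\omega_i\Psi_f(\kappa_i)-\sum_w\Gamma_{wf}\Big]\ge\frac\rho\Lambda\sum_i\omega_iR_f(\kappa_i)\ge0 .
\]
By (\ref{eq:cover}), the mechanism is ex ante $(\Lambda/\rho)$-stable. Both parts now follow from (\ref{eq:Lambda}).
\hfill$\blacksquare$

\medskip
These mechanisms can also be made nearly efficient. Run one of them with probability $\delta$, and run VCG otherwise. VCG is IR under weak substitutes and SIR under submodularity \citep[Theorems~1 and~2]{BM26}. So the mixture keeps the participation properties above, is $(1-\delta)$-efficient, and is ex ante $(\alpha/\delta)$-stable.

Some substitutes condition is needed for any finite guarantee, as the next example shows.

\begin{example}\label{ex:comp}
{\rm A firm obtains utility $1$ from two workers together and $0$ otherwise. Suppose a strategy-proof mechanism is ex ante $\alpha$-stable. For disutilities with $c_1+c_2<1$, let $y(c)$ be the probability that both work, and let $\underline y$ be its infimum over this region.

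Expected total payoff is at most $y(c)(1-c_1-c_2)$, so stability gives $\underline y\ge1/\alpha$. Worker $1$ can report a disutility just below $1-c_2$, which guarantees her an expected payoff arbitrarily close to $\underline y(1-c_1-c_2)$. The same is true of worker $2$. As the firm's expected payoff is nonnegative, $y(c)\ge2\underline y$ throughout the region. This contradicts $\underline y>0$.}\hfill$\square$
\end{example}

\section{Discussion}\label{se:disc}

\subsection{Stability}

With complete information, XOS markets always have an efficient $2$-stable outcome. Take an efficient matching $\mu$ and projects $a^f$ attaining $u_f(\mu(f))$. Credit each $w\in\mu(f)$ with $b_w=a^f_w-c_{wf}$, which is nonnegative by efficiency and (\ref{eq:support}). Replacing the team of $f$ by $S$ cannot raise total surplus, so $v_f(S)\le b(\mu(f))+b(S)$. Splitting each credit equally between the worker and her employer gives (\ref{eq:stable}) with $\alpha=2$. The gap between $2$ and $\ln k$ is therefore due to incentives.

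A ban on poaching does not close this gap. In Example~\ref{ex:vcg} the blocking worker is unemployed, and Theorem~\ref{th:lower} has only one firm. Section~5.1 of \cite{BM26} remarks that submodularity suffices to prevent blocks by a firm together with its own and unmatched workers. Example~\ref{ex:vcg} shows that this remark does not hold as stated. Their two theorems are unaffected.

Our positive results rely on lotteries, and we do not know whether a deterministic mechanism can achieve a polylogarithmic factor. We also do not know whether the guarantee for realized outcomes in Theorem~\ref{th:main} can be obtained without retainers. Under weak substitutes, the optimal factor lies between $(1-o(1))\ln k$ and $O(\log^2k/\log\log k)$. Finally, the perturbed VCG mechanism, like VCG itself, solves an exact optimization problem, and we make no claim about its running time.

\subsection{Relationship to combinatorial auctions}

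In general, no strategy-proof auction selects a core outcome \citep{GL16}. Lemma~\ref{lm:block} yields an approximate substitute for bidders with {\sl arbitrary} nonnegative valuations over bundles.

Treat the seller as the only firm and the bidders as workers. A project is an assignment of disjoint bundles, and a bidder's value for her bundle takes the place of $a_w-c_{wf}$. A coalition's worth is then the maximum over projects of the sum of its members' values. This is the only property of $v_f$ used in the proof of Lemma~\ref{lm:block}.

Set all weights to one and take $L=1+\ln n$. Serve the bidder of rank $j$ with probability $q_j$, and charge her $\tau_w/q_j$ when she is served. This is VCG over plans, so it is strategy-proof. It is also ex post IR and $(1-\delta)$-efficient. Bidders expect $D_w$, and the seller expects $\tau(W)$. Since $b(S)\le D(S)+\tau(W)$, Lemma~\ref{lm:block} shows that expected payoffs are $\alpha$-stable with
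\[
\alpha=\frac{2+1/h}{\uq}=O(\delta^{-1}\log n).
\]
Thus, the logarithmic guarantees previously known for revenue extend to every core constraint, at an arbitrarily small constant loss of efficiency.

\appendix

\section{Missing proofs}

\noindent{\bf Proof of Lemma~\ref{lm:ws}:}
Let $A_j$ be the average of $u$ over the subsets of $S$ of size $j$. Averaging the weak substitutes inequality over these subsets gives $j(A_j-A_{j-1})\le A_j$. So $A_j/j$ is weakly decreasing in $j$, and
\[
u(S)\le|S|A_1,\qquad A_j\ge\frac{j}{|S|}\,u(S).
\]
The first inequality is the first claim. Given its size, $T$ is uniformly distributed, and $\E|T|=t|S|$. So the second inequality gives the second claim.
\hfill$\blacksquare$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lm:profit}:}
The functions $\Psi$ and $\Psi_{-w}$ are concave and weakly increasing. Disutilities are additive, so $v$ inherits from $u$ both weak substitutes and the bound $v(S)\le\sum_{w\in S}v(\{w\})$.

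\medskip\noindent
(i) Let $z$ be optimal at $\kappa$, and put $x_w=\sum_{S\ni w}z_S\le K$. Deleting $w$ from every set shows that
\[
\Psi_{-w}(\kappa-x_w)\ge\Psi(\kappa)-m_w .
\]
Therefore
\[
m_w-d_w(\kappa)\ge\Psi_{-w}(\kappa)-\Psi_{-w}(\kappa-x_w)\ge0 .
\]
Clearly $d_w(\kappa)\ge0$. Weak substitutes gives $\sum_wm_w\le\Psi(\kappa)$. Hence $R(\kappa)\ge\sum_w(m_w-d_w(\kappa))\ge0$.

\medskip\noindent
(ii) By the inequalities just proved and concavity of $\Psi_{-w}$, for any $\kappa'>\kappa$,
\begin{equation}\label{eq:exchange}
R(\kappa)\ge\sum_wx_w\,\frac{\Psi_{-w}(\kappa')-\Psi_{-w}(\kappa)}{\kappa'-\kappa}.
\end{equation}
Moreover, $\sum_wx_w=\kappa$ whenever $\Psi(\kappa')>\Psi(\kappa)$. Otherwise $\Psi$ would be constant on $[\sum_wx_w,\kappa]$, and by concavity it would be constant beyond $\kappa$ too.

\medskip\noindent
{\sc Small caps.} If $\kappa\le1$, replacing each set by its singletons preserves feasibility and does not lower the objective. The local program is then a fractional knapsack problem. Arrange the workers with $v(\{w\})>0$ in decreasing order of $v(\{w\})$, on consecutive intervals of length $X_w$. Let $\varphi$ be the resulting step function, extended by zero. Then $\Psi(\kappa)=\int_0^\kappa\varphi$ for $\kappa\le1$. The corresponding function without $w$ is at least $\varphi(\cdot+K)$.

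Let $\varphi_0$ be the left limit of $\varphi$ at $\eta$. Apply (\ref{eq:exchange}) with $\kappa=\eta/2$ and $\kappa'=\eta-K$. Every difference quotient is at least $\varphi_0$, and the cap binds if $\varphi_0>0$. Thus,
\begin{equation}\label{eq:small}
\eta\varphi_0\le2R(\kappa_{-1}).
\end{equation}

\noindent
{\sc Dual bounds.} Put $Y=[\Psi(\kappa_N)-\Psi(\kappa_0)]/(1-\eta)$. For $0\le i\le N$, let $(y_i,r_i,p^i)$ be any optimal dual solution at $\kappa_i$. A feasible $z$ at $\kappa_0=\eta$ has $\sum_Sz_S\le\sum_S|S|z_S\le\eta$. By (\ref{eq:dual}),
\[
\Psi(\kappa_0)\le\eta y_i+\eta r_i+\sum_wX_wp^i_w\le\Psi(\kappa_i)-(1-\eta)y_i .
\]
So $y_i\le Y$. The multiplier $r_i$ is a supergradient of $\Psi$ at $\kappa_i\ge\eta$, so $r_i\le\varphi_0$. The cap $\kappa_N>k$ is slack, so $r_N=0$. It remains to prove that $Y\le\sum_i\omega_iR(\kappa_i)$.

Define
\[
\beta_w:=X_w\max\{v(\{w\})-Y-\varphi_0,\,0\}.
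\]
The dual solution at $\kappa_i$ stays feasible when $X_w$ is set to zero. Together with (\ref{eq:dual}) for $S=\{w\}$, this gives
\[
d_w(\kappa_i)\ge X_wp^i_w\ge\beta_w\qquad(0\le i\le N).
\]
The knapsack description gives $\Psi(\kappa_0)\le\eta(Y+\varphi_0)+\sum_w\beta_w$. Using $R(\kappa_i)\ge0$, we obtain for $0\le i\le N$
\begin{equation}\label{eq:B}
\sum_w\big[d_w(\kappa_i)-\beta_w\big]\le\Psi(\kappa_N)-\sum_w\beta_w\le Y+\eta\varphi_0=:B .
\end{equation}
Every term of the sum on the left is nonnegative.

\medskip\noindent
{\sc Summing over caps.} For $0\le i<N$, let $g_i=\Psi(\kappa_{i+1})-\Psi(\kappa_i)$. If $g_i>0$, the cap $\kappa_i$ binds. Then (\ref{eq:exchange}), (\ref{eq:B}) and $x_w\le K$ give
\begin{align*}
\eta\kappa_iR(\kappa_i)&\ge\sum_wx_w\big[g_i-d_w(\kappa_{i+1})+d_w(\kappa_i)\big]\\
&\ge\kappa_ig_i-\sum_wx_w\big[d_w(\kappa_{i+1})-\beta_w\big]\ \ge\ \kappa_ig_i-KB .
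\end{align*}
So $g_i\le\eta R(\kappa_i)+KB/\kappa_i$, and this is also true when $g_i=0$. Now sum over $i$. Using $K\sum_{i\ge0}1/\kappa_i\le\eta(1+\eta)$ and (\ref{eq:small}),
\[
(1-\eta)Y\le\eta\sum_{i=0}^{N-1}R(\kappa_i)+\eta(1+\eta)\big[Y+2R(\kappa_{-1})\big].
\]
As $\eta\le\frac14$, this implies
\[
(1-3\eta)Y\le\eta\sum_{i=0}^{N-1}R(\kappa_i)+3\eta R(\kappa_{-1}).
\]
Dividing by $1-3\eta$ and using $R(\kappa_N)\ge0$ completes the proof.
\hfill$\blacksquare$

\end{document}
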